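# On Bronowski's criterion for varieties with one apparent double point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general tangential projection of a variety X ⊂ ℙ^{2n+1} of dimension n with one apparent double point is birational. Bronowski claimed the converse. We study it for varieties with arbitrary singularities and prove that:

- the converse holds unless X lies on a hypersurface swept out by the tangent stars at its singular points;
- in particular, it holds for local complete intersections with rational singularities;
- it fails in every dimension n ≥ 4 for normal varieties cut out by quadrics and with nondegenerate Gauss map. This disproves, already for secant lines, the revised conjecture of Massarenti and Mella.

## Introduction

Under mild hypotheses on the image, the base locus of a special quadratic birational transformation is a QEL-variety. This is the starting point of Staglianò's thesis [St]. For transformations of type (2,1) with secant defect zero, the base locus is a *variety with one apparent double point*, or *OADP-variety*: it has dimension n in ℙ^{2n+1}, and exactly one of its secant lines passes through a general point.

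### Bronowski's problem

Ciliberto, Mella and Russo proved that the general tangential projection of an OADP-variety is birational [CMR, Corollary 4.2]. Ionescu and Russo extended this to QEL-manifolds [IR]. Following [CR], we call X a *Bronowski variety* when this projection is birational. Bronowski [Br] claimed that every such variety is OADP; see [CR, Conjecture 2.1].

Massarenti and Mella disproved the unrestricted conjecture [MM]. They proposed that it holds when the Gauss map of X is nondegenerate [MM, Conjecture 1.4]. Cases of this revised conjecture are proved in [LM].

### Main results

Denote by ν(X) the number of secant lines through a general point of ℙ^{2n+1}, and by T\*ₓX the tangent star to X at x.

**Theorem A.** *Let X ⊂ ℙ^{2n+1} be a Bronowski variety of dimension n. If ν(X) > 1, then there is an irreducible hypersurface Δ ⊂ ℙ^{2n+1} such that*

$$X\subset\Delta\subset\bigcup_{x\in \mathrm{sing}(X)}T^*_xX .$$

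**Corollary B.** *A Bronowski variety X ⊂ ℙ^{2n+1} is an OADP-variety in each of the following cases:*

1. *X is a local complete intersection with rational singularities, for instance a smooth variety;*
2. *X has finitely many singular points, each of embedding dimension at most 2n.*

Nondegeneracy of the Gauss map cannot replace the hypothesis on the singularities.

**Theorem C.** *Let k ≥ 2 and n ≥ 3k − 2. There is a Bronowski variety X ⊂ ℙ^{2n+1} of dimension n such that:*

1. *ν(X) = 2^{k−1};*
2. *the homogeneous coordinate ring of X is normal and Cohen–Macaulay, and the ideal of X is generated by quadrics;*
3. *the dual variety of X is a hypersurface, so the Gauss map of X is nondegenerate.*

These results fall short of the broader aims of the subject: we neither classify QEL-varieties nor bound secant defects. Theorem A also leaves open the analogous question in ℙ^N with N > 2n + 1.

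### Organization of the paper

Section 1 fixes the notation. In Section 2 we locate the branch divisor of the covering defined by the secant lines. Theorem A and Corollary B are deduced in Section 3, and Theorem C is proved in Section 4.

## 1. Basic tools

We work over ℂ and keep the following setting.

**Assumption 1.1.** V is a vector space of dimension 2n + 2, and X ⊂ ℙ(V) is an irreducible nondegenerate variety of dimension n ≥ 1, with affine cone X̂ ⊂ V.

### 1.1. Tangential projections and secant lines

For a smooth point a ∈ X̂, let Tₐ ⊂ V be the tangent space, which has dimension n + 1. Consider the maps

$$\tau_a:\hat X\to V/T_a,\qquad s:\hat X\times\hat X\to V,\quad s(a,b)=a+b .$$

Since τₐ is linear, it has the same degree as the projection X ⇢ ℙⁿ from the tangent space at [a]. Thus X is a Bronowski variety exactly when τₐ is birational for general a.

In that case Tₐ ⊕ T_b = V for general a and b, so s is generically finite. By the Trisecant Lemma, a general secant line meets X in only two points. Hence

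$$\deg s=2\nu(X).\tag{1}$$

### 1.2. The secant covering

Let S_X ⊂ X × X × ℙ(V) be the closure of the set of triples (x, y, p) with x ≠ y and p ∈ ⟨x, y⟩. The *tangent star* at x is

$$T^*_xX=\{p:(x,x,p)\in S_X\}.$$

It is contained in the embedded Zariski tangent space at x, with equality when x is a smooth point [Za, Chapter I].

Let S be the normalization of S_X, and let ι be the involution exchanging x and y. If X is a Bronowski variety, Stein factorization gives

$$S/\iota\longrightarrow Z\xrightarrow{\ \pi\ }\mathbb P(V).$$

The first map is birational, Z is normal and irreducible, and π is finite of degree ν(X). We call π the *secant covering*.

### 1.3. Three standard facts

**Fact 1.2.** *Let g: A → B be a birational morphism of smooth varieties. If the image of a prime divisor D ⊂ A has codimension one, then g is a local isomorphism at the general point of D.*

Indeed, the two local rings are discrete valuation rings of the same field, and one dominates the other.

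**Fact 1.3** (Zariski–Nagata purity). *The branch locus of a finite surjective morphism from a normal variety to a smooth variety is empty or of pure codimension one.*

**Fact 1.4** ([FL, Theorem 2.1]). *Let π: Z → ℙ^N be a morphism from an irreducible projective variety, and let L be a linear subspace of codimension less than dim π(Z). Then π⁻¹(L) is connected.*

## 2. The branch locus of the secant covering

In this section X is a Bronowski variety.

### 2.1. Proper secant lines

Let Y be the normalization of X̂ ∖ {0}, and let f: Y → V be the natural map. We also write s and τₐ for the induced maps on Y × Y and on Y.

**Proposition 2.1.** *Let R ⊂ Y × Y be a prime divisor whose image under s has codimension one. Then s is étale at the general point of R.*

*Proof.* Let (a, b) be a general point of R. Since Y is normal, a and b are smooth points of Y. Suppose that s is not étale at (a, b).

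By hypothesis, ds is injective on the hyperplane T_{(a,b)}R. So the kernel of ds is spanned by one vector (u, v), which is not tangent to R and satisfies

$$df_a(u)+df_b(v)=0 .$$

*Claim.* The vector (0, v) is tangent to R.

*Proof of the Claim.* If R does not dominate the first factor, then R = R₀ × Y for a prime divisor R₀ ⊂ Y, and the claim is clear.

Otherwise a is a general point of Y. Thus dfₐ is injective and τₐ: Y → V/Tₐ is birational. The injectivity of dfₐ gives v ≠ 0, and the kernel of dτₐ at b is exactly ℂv.

Let D be the component through b of the fibre of R over a. It is a divisor in Y, and it is smooth at b by generic smoothness. As s is ramified along R, the map τₐ is ramified along D. By Fact 1.2, the image τₐ(D) has dimension less than dim D. Hence dτₐ has a nonzero kernel on T_bD, which forces v ∈ T_bD. This proves the Claim.

By symmetry, (u, 0) is also tangent to R. Therefore (u, v) is tangent to R, a contradiction. ∎

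### 2.2. Tangent lines

Over reg(X) × reg(X), the variety S_X is the proper birational image of a ℙ¹-bundle over the blow-up of the diagonal. The preimage of the diagonal in this bundle is irreducible. So there is a unique prime divisor D₀ ⊂ S mapping onto the diagonal of X × X. Its image in ℙ(V) is the tangent variety Tan(X).

**Proposition 2.2.** *If Tan(X) is a hypersurface, then S/ι → ℙ(V) is étale at the general point of D₀/ι.*

*Proof.* Near a general point of X, choose a holomorphic chart U ⊂ ℂⁿ with a lifting g: U → V. For small z put g_± = g(u ± z).

We use the chart of the blow-up of the diagonal given by z = ε′v′, where v′ has first coordinate 1. The secant or tangent line is spanned there by

$$e_0=\frac{g_++g_-}{2},\qquad e_1=\frac{g_+-g_-}{2\varepsilon'} .$$

For a vector P = αe₀ + βe₁ with β ≠ 0, set v = βv′ and ε = ε′/β. Then (u, v, α, ε) are local coordinates on the cone over the ℙ¹-bundle. The divisor D₀ is given by ε = 0, and ι changes only the sign of ε.

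Hence (u, v, α, t), with t = ε², are local coordinates on the quotient. In these coordinates,

$$P=\alpha g(u)+g'(u)v+t\Big(\frac{\alpha}{2}\,g''(u)(v,v)+\frac16\,g'''(u)(v,v,v)\Big)+O(t^2).\tag{2}$$

Fix general u and v. Put T = T_{g(u)} and N = V/T. Define

$$II_v:\mathbb C^n\to N,\quad w\mapsto g''(u)(v,w)\bmod T,\qquad III(v)=g'''(u)(v,v,v)\bmod T.$$

At t = 0, the derivatives of P with respect to α and v span T. Modulo T, those with respect to u span II_v(ℂⁿ). Since Tan(X) is a hypersurface, II_v is therefore injective. By (2), it remains to prove that

$$II_v(\mathbb C^n)+\mathbb C\cdot III(v)=N.\tag{3}$$

Let x = [g(u)]. Near the exceptional divisor of Blₓ(X), the tangential projection is

$$(v',\varepsilon')\longmapsto\Big[\tfrac12\,II_{v'}(v')+\tfrac{\varepsilon'}{6}\,III(v')+O(\varepsilon'^2)\Big]\in\mathbb P(N).$$

For general v′ the map II_{v′} is injective. So the projection is defined at (v′, 0), and its restriction to the exceptional divisor has rank n − 1. The projection is birational, hence it is étale at (v′, 0) by Fact 1.2. This is exactly (3). ∎

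### 2.3. The remaining divisors

**Proposition 2.3.** *Every irreducible component Δ of the branch locus of π is contained in the union of the tangent stars T\*ₓX with x ∈ sing(X).*

*Proof.* By Fact 1.3, Δ is a hypersurface, and π is ramified along a prime divisor of Z lying over it. This divisor is the image of a prime divisor D ⊂ S. Let W ⊂ X × X be the image of D. We discuss three cases.

*Case 1 (W is not contained in the diagonal).* Since dim Δ = 2n > n, the points x, y, p are distinct at the general point of D. The open subset of S where they are distinct is the quotient by ℂ\* of an open subset of Y × Y, and its map to ℙ(V) is induced by s. By Proposition 2.1, S → ℙ(V) is étale at the general point of D. Then the intermediate covering π is unramified along the image of D, a contradiction.

*Case 2 (W is the diagonal).* Here D = D₀ and Δ = Tan(X), which contradicts Proposition 2.2.

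*Case 3 (W is a proper subvariety of the diagonal).* Regard W as a subvariety of X. If W met reg(X), then Δ would lie in the closure of the union of the tangent spaces along W ∩ reg(X). That union has dimension at most 2n − 1, which is impossible. Hence W ⊂ sing(X), and the assertion follows from the definition of the tangent star. ∎

## 3. Proof of the criterion

*Proof of Theorem A.* By Proposition 2.3, it suffices to show that ν(X) = 1 whenever X is not contained in the branch locus of π.

Under this hypothesis, choose general points x, y ∈ X, both outside the branch locus. Put L = ⟨x, y⟩. The map p ↦ (x, y, p) lifts L to S, and so gives a section of π over L. Let L′ ⊂ Z be its image.

We check that π is étale at every point of L′. Over x and y this holds by their choice.

Any other point of L is [a + b], where a and b represent x and y. Since Tₐ ⊕ T_b = V, the map S → ℙ(V) is étale at the corresponding point. The involution ι acts freely there, so S/ι → ℙ(V) is étale as well. By Zariski's Main Theorem, S/ι → Z is a local isomorphism at that point. Thus π is étale there.

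It follows that L′ is open and closed in π⁻¹(L). Fact 1.4 gives π⁻¹(L) = L′, and therefore ν(X) = deg π = 1. ∎

*Proof of Corollary B.* (1) By Mustață's theorem [Mu], all jet schemes of a local complete intersection variety with rational singularities are irreducible. The first jet scheme is the total space of the Zariski tangent spaces, so this space is irreducible of dimension 2n. Its part over sing(X) then has dimension at most 2n − 1. The same bound holds for the union of the embedded tangent spaces at the singular points, and hence for the union of their tangent stars. This union contains no hypersurface, and Theorem A applies.

(2) The tangent stars at the singular points lie in finitely many hyperplanes. None of these contains X, and Theorem A applies again. ∎

## 4. Examples

Let z ∈ X̂ be a smooth point and let α be a linear form vanishing on T_z. The restriction of α to X̂ has a quadratic part Q_α at z, which is a quadratic form on T_z.

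Let r(X) be the corank of Q_α for general (z, α). This is also its least corank. The vector z lies in the radical, so r(X) ≥ 1. By the Hessian criterion for dual varieties [GKZ, Chapter 1], the dual of X is a hypersurface exactly when r(X) = 1. In that case the Gauss map is nondegenerate, since directions tangent to its fibres lie in the radical of every Q_α.

### 4.1. Joins of twisted cubics

**Example 4.1.** Let Ĉ ⊂ ℂ⁴ be the cone over the twisted cubic. It is normal and Cohen–Macaulay, and its ideal is generated by three quadrics. Its tangential projections are birational, its sum map has degree 2, and its corank is 1.

Let J_k ⊂ ℙ^{4k−1} be the variety with affine cone Ĉ^k. It is the join of k twisted cubics in independent spaces, and it has dimension 2k − 1. Its cone is normal and Cohen–Macaulay, with ideal generated by quadrics.

The tangential projection and the sum map of Ĉ^k are the products of those of the factors. Each form Q_α is the direct sum of forms on the factors. By (1), J_k is a Bronowski variety with

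$$\nu(J_k)=2^{k-1},\qquad r(J_k)=k .$$

For k ≥ 2 its Gauss map is degenerate, so it does not yet contradict the revised conjecture.

### 4.2. Lowering the corank

The next construction is a variant of Verra's construction of singular OADP scrolls; see [CR]. For a general linear map ℓ = (ℓ₀, ℓ₁): V → ℂ², define X′ ⊂ ℙ(V ⊕ ℂ²) by

$$\hat X'=\{(z,w)\in\hat X\times\mathbb C^2:\ \ell(z)\wedge w=0\}.$$

**Proposition 4.2.** *Let X be a Bronowski variety of dimension n ≥ 2. Suppose that X̂ is normal and Cohen–Macaulay, with ideal generated by quadrics. Then:*

1. *X′ ⊂ ℙ^{2n+3} is irreducible of dimension n + 1, and X̂′ is normal and Cohen–Macaulay, with ideal generated by quadrics;*
2. *X′ is a Bronowski variety and ν(X′) = ν(X);*
3. *r(X′) ≤ max{r(X) − 1, 1}.*

*Proof.* (1) The scheme X̂′ is cut out in X̂ × ℂ² by one quadric. So it is Cohen–Macaulay of pure dimension n + 2.

Put K = X̂ ∩ ker ℓ, which has pure dimension n − 1 ≥ 1. Over X̂ ∖ K, the scheme X̂′ is the trivial line bundle parameterized by

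$$(z,\lambda)\longmapsto(z,\lambda\,\ell(z)).\tag{4}$$

This open subset is normal and irreducible. Its complement K × ℂ² has dimension n + 1, so X̂′ is irreducible.

Let (z, w) be a general point of a component of K × ℂ². By Bertini's theorem, X̂ is smooth at z and ℓ₀, ℓ₁ are independent on T_z. The equation of X̂′ has nonzero differential w₁dℓ₀ − w₀dℓ₁ at this point. Thus X̂′ is regular in codimension one, and it is normal by Serre's criterion. In particular it is reduced, so its ideal is generated by that of X̂ together with ℓ(z) ∧ w.

(2) For general z, z′ ∈ X̂, the vectors ℓ(z) and ℓ(z′) form a basis of ℂ². Hence, for general (p, w), each decomposition p = z + z′ determines a unique decomposition w = λℓ(z) + λ′ℓ(z′). The sum maps of X̂ and X̂′ therefore have the same degree. In particular X′ is nondegenerate, and ν(X′) = ν(X).

Now fix a general point (z, λ) in the parameterization (4), and define the linear form

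$$\omega(z',w')=\ell(z)\wedge\big(w'-\lambda\,\ell(z')\big).$$

The tangent space to X̂′ at this point is the kernel of the surjection

$$V\oplus\mathbb C^2\to V/T_z\oplus\mathbb C,\qquad (z',w')\mapsto\big(z'\bmod T_z,\ \omega(z',w')\big).$$

In the parameters (4), the tangential projection is thus

$$(z',\lambda')\longmapsto\big(\tau_z(z'),\ (\lambda'-\lambda)\,\ell(z)\wedge\ell(z')\big).\tag{5}$$

The first component determines z′, because τ_z is birational. The second then determines λ′. So the projection is birational.

(3) Choose (z, α) such that Q_α has corank r(X). For ζ ∈ T_z put θ(ζ) = ℓ(z) ∧ ℓ(ζ). Since ℓ is general, θ is a general linear form on T_z/ℂz. By (5), the quadratic form attached to the conormal vector α + ω is

$$Q'(\zeta,\mu)=Q_\alpha(\zeta)+\mu\,\theta(\zeta),\qquad(\zeta,\mu)\in T_z\oplus\mathbb C .$$

Suppose r(X) ≥ 2. Then θ does not vanish on the radical of Q_α. Pairing with a vector of that radical on which θ is nonzero, we see that every radical vector of Q′ has μ = 0. So the radical of Q′ is rad(Q_α) ∩ ker θ, which has dimension r(X) − 1.

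Suppose r(X) = 1. Then Q_α is nondegenerate on T_z/ℂz. On (T_z/ℂz) ⊕ ℂ, the determinant of Q′ is a nonzero multiple of Q_α⁻¹(θ, θ), which is nonzero for general θ. So Q′ has corank 1. ∎

*Proof of Theorem C.* Start from J_k and apply Proposition 4.2 a total of n − (2k − 1) times. Since n − (2k − 1) ≥ k − 1, the resulting variety has corank 1. It has dimension n and all the other stated properties. ∎

**Example 4.3.** The first case is a fourfold of degree 18 in ℙ⁹, defined by seven quadrics:

$$\operatorname{rank}\begin{pmatrix}a_0&a_1&a_2\\a_1&a_2&a_3\end{pmatrix}\le1,\qquad
\operatorname{rank}\begin{pmatrix}b_0&b_1&b_2\\b_1&b_2&b_3\end{pmatrix}\le1,\qquad
w_1\ell_0(a,b)=w_0\ell_1(a,b).$$

Its general tangential projection is birational and its dual variety is a hypersurface, but it has two apparent double points.

**Remark 4.4.** In all the examples of Theorem C, the tangent variety lies on the discriminant quartics of the k twisted cubics, so dim Tan(X) < 2n. We do not know whether a Bronowski variety with arbitrary singularities must be OADP when Tan(X) is a hypersurface.
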